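\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[varg]{pxfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sub}{\mathsf{S}}
\newcommand{\Sc}{\mathsf{S}_c}
\newcommand{\Sb}{\mathsf{S}_b}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Joins of closed sublocales far from a coframe]{Joins of closed sublocales can be arbitrarily far from a coframe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locale, frame, coframe, joins of closed sublocales, smooth sublocale, stably compact space}
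\subjclass[2020]{18F70 (primary); 06D22, 54F05 (secondary)}

\begin{document}

\begin{abstract}
The joins of closed sublocales of a locale $L$ form a frame $\Sc(L)$. Answering a question of Picado, Pultr and Tozzi, Arrieta recently exhibited a non-spatial locale for which this frame is not a coframe.

We show that the failure already occurs for a second countable stably compact space, and that it is unbounded in two senses. First, for every ordinal $\alpha$ there is a stably compact space for which $\Sc$ has to be iterated exactly $\alpha$ times before a coframe appears. Secondly, every frame is a complete Heyting subalgebra of $\Sc(L)$ for some spatial $L$. Thus the frames $\Sc(L)$ satisfy no equational law, finitary or infinitary, beyond those valid in all frames.
\end{abstract}

\maketitle

\section{Introduction}

Picado, Pultr and Tozzi \cite{PPT} proved that the joins of closed sublocales of any locale $L$ form a frame $\Sc(L)$, and that this frame is Boolean precisely when $L$ is subfit. In general $\Sc(L)$ is a subframe of the complete Boolean algebra $\Sb(L)$ of smooth sublocales \cite{Arrieta2022}, also known as the Funayama envelope of $L$ \cite{Funayama,BGJ,BRSW}. It can also be described as the frame of exact filters of $L$, or as a Bruns--Lakser completion (see \cite{MPS,JaklSuarez,ArrietaSuarez}).

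Since $\Sc(L)$ lives inside the coframe of all sublocales, it was natural to ask, as was done in \cite{PPT}, whether it is itself a coframe. This is so if $L$ is subfit, if $L$ is $T_D$-spatial, or if $L$ is a coframe. The question was settled by Arrieta \cite{Arrieta2025}. For a non-spatial frame $K(\Omega(\R))$, which goes back to Murchiston and Stanley \cite{MS} and to Paseka and \v Smarda \cite{PS}, he showed that $\Sc(K(\Omega(\R)))$ is weakly subfit but not Boolean, and therefore not a coframe.

To our knowledge, this is the only counterexample in the literature. It leaves open whether the coframe law can fail when $L$ is spatial, whether some weaker infinitary law always holds in $\Sc(L)$, and whether the law is restored by applying $\Sc$ again. Regarding the last point, the iterates $L,\ \Sc(L),\ \Sc(\Sc(L)),\dots$ can all be realized inside $\Sb(L)$. The sequence then has a natural transfinite continuation $\Sc^\beta(L)$, which must eventually reach a coframe. (This tower is different from the Bruns--Lakser towers of \cite{BDMW}, which lie within a single completion.) In these terms, Arrieta's theorem says that some locale needs more than one step.

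In this paper we answer the three questions by proving the following.
\begin{enumerate}[label=(\Alph*)]
\item For every ordinal $\alpha$ there is a stably compact space $X$ such that $\Sc^\beta(\Omega(X))$ is not a coframe for any $\beta<\alpha$, while $\Sc^\alpha(\Omega(X))$ is Boolean. For $\alpha=2$ the space can be taken second countable (Corollary~\ref{cor:tower}).
\item Every frame embeds in $\Sc(L)$, for some spatial frame $L$, by a map preserving all joins, all meets and the Heyting operator (Theorem~\ref{thm:universal}).
\end{enumerate}
Each statement implies the theorem of \cite{Arrieta2025}. In (A) one cannot replace ``stably compact'' by ``spectral'' once $\alpha\geq2$, and in (B) one can ask neither for an isomorphism nor for a compact $L$.

Our method is to compute in $\Sb(L)$, where the coframe law for a subframe amounts to closure under meets. The first failure in (A) has the same cause as in \cite{Arrieta2025}: there is a nonempty open part that contains no nonempty closed part, although it can be separated from each point outside it by a join of closed parts. The later failures come from an ordinal version of pointer chasing, a device used in communication complexity to force many rounds of alternation \cite{PapSip,NW}. The proof of (B) uses the collapsing algebra familiar from forcing.

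Section~\ref{sec:prelim} collects the background and defines the iterates of $\Sc$. In Section~\ref{sec:main} we prove (A) and (B), and in Subsection~\ref{sub:spectral} we characterize the locales for which $\Sc(L)$ is a coframe and discuss the limits of the two results.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{PP12} for frames and locales. The coframe of sublocales of $L$ is written $\Sub(L)$, and $\cl(a)$ and $\op(a)$ are the closed and open sublocales determined by $a\in L$. A sublocale is \emph{locally closed} if it has the form $\cl(a)\cap\op(b)$. The joins in $\Sub(L)$ of closed sublocales form $\Sc(L)$, and the joins of locally closed sublocales form $\Sb(L)$. We use the following facts from \cite{Arrieta2022}: $\Sb(L)$ is a complete Boolean algebra whose joins are those of $\Sub(L)$, the map $\op\colon L\to\Sb(L)$ is an injective frame homomorphism, and $\cl(a)$ is the complement of $\op(a)$. We work in ZFC.

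\subsection{Sublattices of complete Boolean algebras}
Let $M$ be a complete Boolean algebra, with complement $\neg$. For $D\subseteq M$ we write $\Sigma D$ for the set of all joins of members of $D$, $\Pi D$ for the set of all meets, and $\neg D$ for the set of complements. Sublattices are assumed to contain $0$ and $1$. If $D$ is a sublattice, then so are $\Sigma D$ and $\Pi D$, by infinite distributivity.

We call a sublattice $D$ \emph{difference-dense} if every nonzero element of $M$ lies above a nonzero element $a\wedge\neg b$ with $a,b\in D$. The closed sublocales, and likewise the open ones, form a difference-dense sublattice of $\Sb(L)$. The next lemma is essentially known (cf.\ \cite{Funayama,BGJ,BRSW}).

\begin{lemma}\label{lem:dense}
Let $D$ be a difference-dense sublattice of a complete Boolean algebra $M$.
\begin{enumerate}
\item If $L$ is a frame and $\Phi\colon L\to D$ is an anti-isomorphism, there is an isomorphism $\Sb(L)\cong M$ sending $\cl(a)$ to $\Phi(a)$. In particular, $\Sc(L)\cong\Sigma D$.
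\item If $D$ is a subframe of $M$, then $D$ is a coframe if and only if $D=\Pi D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Boolean subalgebra generated by a sublattice is its free Boolean extension \cite[Section~II.4]{Gratzer}. Hence the lattice isomorphism $\cl(a)\mapsto\Phi(a)$ extends to the generated subalgebras of $\Sb(L)$ and $M$. These subalgebras are dense, so it extends further to their completions, which are $\Sb(L)$ and $M$.

(2) If $D=\Pi D$, then $D$ inherits the coframe law from $M$. Conversely, let $D$ be a coframe, and let $a$ and $m$ be the meets of a family $\{a_i\}\subseteq D$ in $D$ and in $M$, so that $a\leq m$. Suppose $b,c\in D$ and $b\wedge\neg c\leq m\wedge\neg a$. Then $b\leq c\vee a_i$ for all $i$, whence $b\leq c\vee a$. So $b\wedge\neg c$ lies below both $a$ and $\neg a$, and is $0$. By difference-density, $m=a$.
\end{proof}

\subsection{Iterated joins of closed sublocales}
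An ordinal $\lambda+n$, with $\lambda$ zero or a limit and $n$ finite, is even or odd according as $n$ is. Given a locale $L$, let $T_0$ be the set of its closed sublocales. For $\beta>0$ put $T_{<\beta}=\bigcup_{\gamma<\beta}T_\gamma$ and define, inside $\Sb(L)$,
\[
T_\beta=\Sigma T_{<\beta}\quad(\beta\text{ odd}),\qquad\qquad T_\beta=\Pi T_{<\beta}\quad(\beta\text{ even}).
\]
This is an increasing chain of difference-dense sublattices, closed under joins for odd $\beta$ and under meets for even $\beta$. Hence
\[
\Sc^\beta(L):=T_\beta\quad(\beta\text{ odd}),\qquad\qquad \Sc^\beta(L):=\neg T_\beta\quad(\beta\text{ even})
\]
is a subframe of $\Sb(L)$. We have $\Sc^0(L)\cong L$ and $\Sc^1(L)=\Sc(L)$. For a limit $\lambda$, the frame $\Sc^\lambda(L)$ is the subframe generated by the increasing chain of all $\Sc^\beta(L)$ with $\beta<\lambda$ even.

\begin{lemma}\label{lem:tower}
For every locale $L$ and every ordinal $\beta$:
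\begin{enumerate}
\item $\Sc^{\beta+1}(L)\cong\Sc(\Sc^\beta(L))$;
\item $\Sc^\beta(L)$ is a coframe if and only if $T_\gamma=T_\beta$ for all $\gamma\geq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=\Sc^\beta(L)$. Lemma~\ref{lem:dense}\,(1), applied to $\neg\colon F\to\neg F$, gives $\Sc(F)\cong\Sigma\neg F$. This is $\Sigma T_\beta=T_{\beta+1}$ for even $\beta$, and $\neg\Pi T_\beta=\neg T_{\beta+1}$ for odd $\beta$, which proves (1). By Lemma~\ref{lem:dense}\,(2), $F$ is a coframe if and only if $T_\beta$ is closed under both joins and meets, which proves (2).
\end{proof}

\subsection{Spaces}\label{sub:spaces}
Let $X$ be a space, not necessarily $T_0$. Its locally closed subsets are a clopen base for the \emph{Skula topology} \cite{Skula}. The closed subsets of $X$ therefore form a difference-dense sublattice of the algebra $M(X)$ of regular open sets of that topology. By Lemma~\ref{lem:dense}\,(1) we may identify $\Sb(\Omega(X))$ with $M(X)$, and $T_0$ with the lattice of closed sets. Every locally closed set is an element of $M(X)$. The order of $M(X)$ is inclusion, and its finite meets are intersections.

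A space is \emph{stably compact} if it is sober, compact and locally compact, and the intersection of two compact saturated sets is compact. Let $X$ be a compact Hausdorff space with a closed preorder $\preceq$, and let $X^\up$ be the set $X$ with the topology of open upper sets. If $A\subseteq X$ is closed, then so are $\down A$ and $\up A$. When $\preceq$ is a partial order, $X^\up$ is stably compact \cite[Section~VI-6]{Compendium}. In general, the quotient of $X$ by the closed equivalence relation ${\preceq}\cap{\succeq}$ is a compact Hausdorff space with a closed partial order and the same frame of open upper sets. So $\Omega(X^\up)$ is always the frame of a stably compact space.

If $X$ is metrizable, this frame has a countable base. Indeed, let $V$ range over a countable base of $X$ closed under finite unions. Since each $\up x$ is compact, the open upper sets $\{x\mid \up x\subseteq V\}=X\smallsetminus\down(X\smallsetminus V)$ form a base of $X^\up$.

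\section{The counterexamples}\label{sec:main}

\subsection{A construction of stably compact spaces}
Fix an ordinal $\alpha$. A \emph{node} is a pair $v=(\xi,\nu)$ with $\xi\leq\alpha$ and $\nu<\omega_1$. Its \emph{rank} is $\rho(v)=\xi$, and $v$ is called even or odd according as $\xi$ is. An \emph{edge} is a pair of nodes $(v,w)$ with $\rho(w)<\rho(v)$. A \emph{record} is a countable set of edges that is the graph of a partial function.

Two records $\varphi,\psi$ determine a walk. It starts at the node $(\alpha,0)$, moves from an odd node $v$ to $\varphi(v)$ and from an even node $v$ to $\psi(v)$, and stops when the required value is undefined. Ranks decrease, so the walk stops after finitely many moves. We call its last node the \emph{terminal node} of $(\varphi,\psi)$, and write $r(\varphi,\psi)$ for the rank of that node. Enlarging the records can only prolong the walk, so
\begin{equation}\label{eq:mono}
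\varphi\subseteq\varphi',\ \psi\subseteq\psi'\quad\Longrightarrow\quad r(\varphi',\psi')\leq r(\varphi,\psi).
\end{equation}
Moreover, an even terminal node remains terminal when only $\varphi$ is enlarged, and an odd one remains terminal when only $\psi$ is enlarged.

Let $E^+$ be the discrete space of edges, compactified by one extra point $\infty$, and let $Q=\mathbb{Q}\cap(0,1)$. Let $\Gamma$ be the set of those $f\in(E^+)^Q$ for which the edges among the values of $f$ form a record. Since edges are isolated in $E^+$, the set $\Gamma$ is closed. Thus
\[
X_\alpha:=\{0,1\}\times[0,1]\times\{0,1\}^Q\times\Gamma
\]
is a compact Hausdorff space. For a point $x=(i,t,c,f)$ we call $i$ the \emph{side} and $t$ the \emph{level} of $x$. We write $f_t$ for the record consisting of the edges $f(k)$ with $k>t$. For two functions $c,d$ on $Q$, the notation $c=_td$ means that $c(k)=d(k)$ for all $k>t$.

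Define $(j,s,d,g)\preceq(i,t,c,f)$ if $s\leq t$, $d=_tc$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $s=0$;
\item $j=i$ and $g=_tf$;
\item $j=0$, $i=1$ and $r(f_t,g_t)>0$.
\end{enumerate}
Informally, a point fixes only the data stored above its level, and more data are fixed as one descends. Clause (c) keeps side $0$ below side $1$ for as long as the walk has not reached rank $0$.

\begin{lemma}\label{lem:preorder}
The relation $\preceq$ is a closed preorder on $X_\alpha$.
\end{lemma}

\begin{proof}
Reflexivity follows from (b). Let $x''\preceq x'\preceq x$, with coordinates primed accordingly. Then $t''\leq t$ and $c''=_tc$, so we are done if $t''=0$. Otherwise each of the two relations holds by (b) or (c), and they cannot both hold by (c). If both hold by (b), so does $x''\preceq x$. If $x''\preceq x'$ by (b) and $x'\preceq x$ by (c), then $f''_t=f'_t$, so $x''\preceq x$ by (c). If $x''\preceq x'$ by (c) and $x'\preceq x$ by (b), then $f_t=f'_t\subseteq f'_{t'}$ and $f''_t\subseteq f''_{t'}$. By \eqref{eq:mono} we get $r(f_t,f''_t)\geq r(f'_{t'},f''_{t'})>0$, and again (c) applies.

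The failure of $d=_tc$ or of $g=_tf$ is witnessed by a single rational $k>t$, so it is an open condition on the pair of points. The equality $r(f_t,g_t)=0$ is witnessed by finitely many rationals $k>t$ at which $f$ or $g$ takes a prescribed isolated value, so it is open as well. Hence all the conditions in the definition of $\preceq$ are closed.
\end{proof}

From now on, \emph{open}, \emph{closed} and \emph{locally closed} refer to $X_\alpha^\up$. We put $L_\alpha=\Omega(X_\alpha^\up)$ and $M=M(X_\alpha^\up)$, and $T_\beta\subseteq M$ is the chain associated with $L_\alpha$. Call two points \emph{equivalent} if each is below the other. This is the case if they have the same side and level and their last two coordinates agree above that level. Open sets do not distinguish equivalent points.

Let $O$ be the set of points of positive level, and $O_i$ the set of points of $O$ on side $i$. The sets $O$ and $O_1$ are open, so $O_0$ is locally closed. For $d\in\{0,1\}^Q$, the \emph{leaf} $Z_d$ consists of all points of the form $(j,0,d,g)$. Its points are mutually equivalent, and it is closed, being $\down z$ for any $z\in Z_d$. For $x=(i,t,c,f)$ and $0\leq u<t$, the set
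\[
[x,u]:=\{(i,s,d,g)\in X_\alpha\mid u<s\leq t,\ d=_tc,\ g=_tf\}
\]
is called a \emph{cell} on side $i$. It is the intersection of $\down x$, $O_i$ and the open set of points of level greater than $u$, so it is locally closed. A cell $p=[x,u]$ determines $i$, $t$, $u$, and the values of $c$ and $f$ above $t$. Its \emph{record} is $\varphi_p:=f_t$.

The subcells of $[x,u]$ are the cells $[x',u']$ with $x'\in[x,u]$ and $u'\geq u$, and their records contain that of $[x,u]$. The sets $O_0$ and $O_1$ are themselves cells, with $t=1$, $u=0$ and empty record.

\begin{lemma}\label{lem:cells}
Every nonempty locally closed set contains a cell or a leaf. Hence every element of $M$ is the join of the cells and leaves it contains.
\end{lemma}

\begin{proof}
Let $x=(i,t,c,f)\in U\cap A$, with $U$ open and $A$ closed. If $t=0$, then $Z_c\subseteq U\cap A$. Let $t>0$. Passing to an equivalent point, we may assume that $f(k)=\infty$ for all $k\leq t$. As $U$ is open in the product topology, there are $u\in[0,t)$ and a finite set $J\subseteq Q$ such that $U$ contains every point $(i,s,d,g)$ with $u<s\leq t$ for which $d$ and $g$ agree on $J$ with $c$ and $f$. Increasing $u$, we may assume that $J\cap(u,t)=\varnothing$.

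Choose $t'\in(u,t)$ and put $x'=(i,t',c,f)$. Then $[x',u]\subseteq\down x\subseteq A$. Given $y=(i,s,d,g)\in[x',u]$, reset $d(k)$ to $c(k)$ and $g(k)$ to $\infty$ for all $k\leq s$. The resulting point is equivalent to $y$. Each $k\in J$ satisfies $k>t'$ or $k\leq u$, so its last two coordinates agree on $J$ with $c$ and $f$. It therefore lies in $U$, and so does $y$.
\end{proof}

We say that cells $[(1,t,c,f),u]$ and $[(0,s,d,g),u']$ are \emph{aligned} if $s=t$, $u'=u$ and $d=_tc$.

\begin{lemma}\label{lem:refine}
Let $p$ and $q$ be cells.
\begin{enumerate}
\item If $(v,w)$ is an edge with $v\notin\dom\varphi_p$, then $p$ has a subcell with record $\varphi_p\cup\{(v,w)\}$.
\item If $p$ and $q$ are aligned (in either order), then every subcell of $p$ is aligned with a subcell of $q$ whose record is $\varphi_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=[(i,t,c,f),u]$.

(1) Choose $t'$ and $k\in Q$ with $u<t'<k<t$. Let $f'$ agree with $f$ above $t$, take the value $(v,w)$ at $k$, and be $\infty$ elsewhere. Then $f'\in\Gamma$, and $[(i,t',c,f'),u]$ is as required.

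(2) Write $q=[(1-i,t,c,g),u]$, and let $g'$ agree with $g$ above $t$ and be $\infty$ elsewhere. A subcell $[(i,t',c',f'),u']$ of $p$ is aligned with the subcell $[(1-i,t',c',g'),u']$ of $q$, whose record is $g_t$.
\end{proof}

\subsection{The length of the tower}
Given $D\subseteq M$ and $m,n\in M$, we say that $D$ \emph{separates $m$ from $n$} if there is an $e\in D$ with $m\leq e$ and $e\wedge n=0$. For cells $p$ and $q$ we have:
\begin{enumerate}[label=(S\arabic*)]
\item $\Sigma D$ separates $p$ from $n$ if and only if every subcell of $p$ has a subcell $p''$ such that $D$ separates $p''$ from $n$;
\item $\Pi D$ separates $m$ from $q$ if and only if every subcell of $q$ has a subcell $q''$ such that $D$ separates $m$ from $q''$.
\end{enumerate}
Indeed, by Lemma~\ref{lem:cells} every nonzero element below a cell contains a cell. If $p\leq\bigvee_j e_j$ with $e_j\in D$ disjoint from $n$, then every subcell of $p$ meets some $e_j$, and so has a subcell below that $e_j$. Conversely, assume the condition in (S1), and let $e$ be the join of all members of $D$ disjoint from $n$. Then $p\wedge\neg e$ contains no cell, so $p\leq e$. Taking complements gives (S2).

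For a cell $p$ on side $1$ and a cell $q$ on side $0$, we write $r(p,q)$ for $r(\varphi_p,\varphi_q)$, and we refer to the terminal node of $(\varphi_p,\varphi_q)$ as that of $(p,q)$.

\begin{lemma}\label{lem:first}
The lattice $T_1$ separates a cell $p$ from $q$ in each of the following cases:
\begin{enumerate}
\item $q$ is a leaf;
\item $q$ is a cell on the same side as $p$ and disjoint from $p$;
\item $p$ is on side $1$, $q$ is a cell on side $0$, and $r(p,q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) write $q=Z_d$ and put $s=0$. In the other cases write $q=[(j,s,d,g),u]$. Let $p'=[x',u']$ be a subcell of $p$, with $x'=(i,t',c',f')$. By (S1) it suffices to find a point $x''\in p'$ with $\down x''\cap q=\varnothing$, since the closed set $\down x''$ contains the subcell $[x'',u']$ of $p'$.

Suppose first that $t'>s$. Choose $t''$ and $k\in Q$ with $\max(u',s)<t''<k<t'$. Let $c''$ agree with $c'$ away from $k$ and satisfy $c''(k)\neq d(k)$, and put $x''=(i,t'',c'',f')\in p'$. At $k$, the third coordinate of every point of $\down x''$ has the value $c''(k)$, while that of every point of $q$ has the value $d(k)$. So these sets are disjoint.

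Suppose now that $t'\leq s$, so that $q$ is a cell. We show that $x''=x'$ works. Assume that $y=(j,s',d',g')\in q$ and $y\preceq x'$, and note that $s'>0$. In case (2), clause (b) applies. Then $c'=_{t'}d'=_sd$ and $f'=_{t'}g'=_sg$, and also $u<s'\leq t'\leq s$. Hence $x'\in p\cap q$, a contradiction. In case (3), clause (c) applies, so $r(f'_{t'},g'_{t'})>0$. But $f'_{t'}\supseteq\varphi_p$ and $g'_{t'}\supseteq g'_s=\varphi_q$, which contradicts \eqref{eq:mono}.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $p$ be a cell on side $1$, let $q$ be a cell on side $0$, and let $\beta$ be an ordinal.
\begin{enumerate}
\item If $\beta\geq1$ and $r(p,q)\leq\beta$, then $T_\beta$ separates $p$ from $q$.
\item If $p$ and $q$ are aligned and $r(p,q)>\beta$, then $T_\beta$ does not separate $p$ from $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be the terminal node of $(p,q)$.

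(1) We show by induction on $\xi=r(p,q)$ that $T_{\max(\xi,1)}$ separates $p$ from $q$. The case $\xi=0$ is Lemma~\ref{lem:first}\,(3).

Let $\xi$ be odd. By Lemma~\ref{lem:refine}\,(1), every subcell of $p$ has a subcell $p''$ with $v\in\dom\varphi_{p''}$. The walk for $(p'',q)$ continues past $v$, so $r(p'',q)<\xi$. By induction, $T_\xi$ separates $p''$ from $q$. Since $\Sigma T_\xi=T_\xi$, the claim follows from (S1).

Let $\xi>0$ be even. In the same way, every subcell of $q$ has a subcell $q''$ with $r(p,q'')<\xi$. Since $\Pi T_\xi=T_\xi$, the claim follows by induction from (S2).

(2) We use induction on $\beta$, for all aligned pairs at once. Write $p=[x,u]$ and $q=[y,u]$. As $r(p,q)>0$, clause (c) gives $y\preceq x$. So every closed set containing $p$ meets $q$, which settles the case $\beta=0$.

Let $\beta$ be odd. We first find a subcell $p'$ of $p$ such that the terminal node of $(p',q)$ is even and has rank greater than $\beta$. If $v$ is even, take $p'=p$. If $v$ is odd, then $\rho(v)\geq\beta+2$ and $v\notin\dom\varphi_p$. There are uncountably many nodes of rank $\beta+1$, so one of them, say $w$, lies outside $\dom\varphi_q$. Let $p'$ be a subcell of $p$ with record $\varphi_p\cup\{(v,w)\}$. Then the terminal node of $(p',q)$ is $w$.

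Suppose that $T_\beta=\Sigma T_{<\beta}$ separates $p$ from $q$. By (S1), there are a subcell $p''$ of $p'$ and a $\gamma<\beta$ such that $T_\gamma$ separates $p''$ from $q$. By Lemma~\ref{lem:refine}\,(2), $p''$ is aligned with a subcell $q''$ of $q$ whose record is $\varphi_q$, and $T_\gamma$ separates $p''$ from $q''$. But an even terminal node is unaffected by enlarging the first record, so $r(p'',q'')=r(p',q)>\gamma$. This contradicts the induction hypothesis.

Let $\beta>0$ be even. If $v$ is odd, put $q'=q$. If $v$ is even, then $\rho(v)\geq\beta+2$; choose $w\notin\dom\varphi_p$ of rank $\beta+1$, and let $q'$ be a subcell of $q$ with record $\varphi_q\cup\{(v,w)\}$. In both cases the terminal node of $(p,q')$ is odd and has rank greater than $\beta$. If $T_\beta=\Pi T_{<\beta}$ separated $p$ from $q$, then by (S2) some $T_\gamma$ with $\gamma<\beta$ would separate $p$ from a subcell $q''$ of $q'$. Take a subcell $p''$ of $p$ with record $\varphi_p$ that is aligned with $q''$. Then $T_\gamma$ separates $p''$ from $q''$ and $r(p'',q'')=r(p,q')>\gamma$, again a contradiction.
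\end{proof}

\begin{theorem}\label{thm:tower}
Let $\eta=\max(\alpha,2)$. Then $\Sc^\eta(L_\alpha)$ is the Boolean algebra $\Sb(L_\alpha)$, and $\Sc^\beta(L_\alpha)$ is not a coframe for any $\beta<\eta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tower}\,(2), it suffices to show that $T_\eta=M$ and that $T_\beta\neq M$ for $\beta<\eta$. For $m\in M$, let $\widehat m\in T_2$ be the meet of all members of $T_1$ above $m$.

By Lemma~\ref{lem:first}\,(1), $T_1$ separates $O=O_0\vee O_1$ from every leaf. So $\widehat O\wedge\neg O$ contains neither a leaf nor a cell, and $O=\widehat O\in T_2$. The complement of $O_1$ is closed, so $O_0=O\wedge\neg O_1\in T_2$. Since $r(O_1,O_0)=\alpha$, Proposition~\ref{prop:rank}\,(1) gives an $e\in T_\eta$ separating $O_1$ from $O_0$. Thus $O_1=e\wedge O\in T_\eta$.

Now let $m\leq O_i$, and let $q\subseteq O_i$ be a cell disjoint from $m$. By Lemma~\ref{lem:first}\,(2), $T_1$ separates each cell contained in $m$ from $q$. Taking the join of the separating elements, we see that $T_1$ separates $m$ from $q$. Hence $\widehat m\wedge O_i\wedge\neg m$ contains no cell, and $m=\widehat m\wedge O_i\in T_\eta$. Every element below $\neg O$ is a join of leaves, and so belongs to $T_1$. As $O_0\vee O_1\vee\neg O=1$, we conclude that $T_\eta=M$.

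Finally, every nonempty closed set contains a point of level $0$, so $O\notin T_1$. The cells $O_1$ and $O_0$ are aligned, so Proposition~\ref{prop:rank}\,(2) shows that $O_1\notin T_\beta$ for $\beta<\alpha$. Therefore $T_\beta\neq M$ for all $\beta<\eta$.
\end{proof}

\begin{corollary}\label{cor:tower}
For every ordinal $\alpha$ there is a stably compact space $X$ such that $\Sc^\alpha(\Omega(X))$ is Boolean and $\Sc^\beta(\Omega(X))$ is not a coframe for any $\beta<\alpha$. For $\alpha\leq2$ one can take $X$ second countable. In particular, there is a second countable stably compact space $X$ for which $\Sc(\Omega(X))$ is not a coframe.
\end{corollary}

\begin{proof}
For $\alpha=0$ take a point. For $\alpha=1$ take $[0,1]$, whose frame is subfit and is not a coframe. For $\alpha\geq2$ use Theorem~\ref{thm:tower} and Subsection~\ref{sub:spaces}. For $\alpha=2$ one may use $L_0$ in place of $L_2$. In the construction of $X_0$ there are no edges, so $\Gamma$ is a point and $X_0$ is metrizable.
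\end{proof}

\begin{remark}
The failure of the coframe law in $\Sc(L_\alpha)$ is explicit. By Lemma~\ref{lem:first}\,(1), each open set $W_d=X_\alpha\smallsetminus Z_d$ belongs to $T_1$. The meet of the $W_d$ in $T_1$ is $0$, because $O$ contains no nonempty closed set. Yet the proper closed set $\neg O$ satisfies $\neg O\vee W_d=1$ for every $d$.
\end{remark}

\subsection{An embedding of an arbitrary frame}
Let $F$ be a frame with $0\neq1$. We identify $a\in F$ with $\op(a)$, so that $F$ is a difference-dense subframe of $\Sb(F)$. Let $I=F\times\N$, and let $I^*$ be the set of finite sequences in $I$. We write $s\sqsubseteq t$ if $t$ extends $s$. For $s\in I^*$, let $F_s$ be the finite sublattice of $F$ generated by the first components of the terms of $s$.

Let $C$ be the set of all maps $\gamma\colon I^*\to F$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\gamma(s)\in F_s$ for all $s$, and $\gamma(s)\leq\gamma(t)$ whenever $s\sqsubseteq t$;
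\item for each $s$, all but finitely many one-term extensions $s'$ of $s$ satisfy $\gamma(t)=\gamma(s)$ for every $t\sqsupseteq s'$.
\end{enumerate}
We order $C$ pointwise and put $L_F:=C^{op}$.

\begin{lemma}\label{lem:spatial}
The poset $L_F$ is isomorphic to a topology on a set of cardinality at most $\max(|F|,\aleph_0)$.
\end{lemma}

\begin{proof}
The set $C$ contains the constants $0$ and $1$ and is closed under binary joins in $\prod_sF_s$. Let $\gamma$ be the pointwise meet of a family $\{\gamma_j\}\subseteq C$. It clearly satisfies (C1). Given $s$, the finiteness of $F_s$ yields a finite set $J$ of indices with $\gamma(s)=\bigwedge_{j\in J}\gamma_j(s)$. For all but finitely many one-term extensions $s'$ of $s$, and all $t\sqsupseteq s'$, we then have
\[
\gamma(s)\leq\gamma(t)\leq\textstyle\bigwedge_{j\in J}\gamma_j(t)=\bigwedge_{j\in J}\gamma_j(s)=\gamma(s).
\]
So $\gamma\in C$. Thus $L_F$ is a subframe of the product of the finite frames $F_s^{op}$. That product is the topology of a disjoint union of $|I^*|$ finite spaces.
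\end{proof}

Give $I$ the discrete topology, and let $Y$ be the Stone space of $\Sb(F)$. Let $B$ be the algebra of regular open subsets of $I^\N\times Y$. For $s\in I^*$ and $m\in\Sb(F)$, let $\pair sm\in B$ be the product of the set of infinite sequences extending $s$ and the clopen set corresponding to $m$. The elements $\pair sm$ are join-dense in $B$, and $\pair sm=0$ only if $m=0$. For fixed $s$, the map $m\mapsto\pair sm$ preserves arbitrary joins and differences. Moreover, $\pair sm\wedge\pair tn$ equals $\pair t{m\wedge n}$ if $s\sqsubseteq t$, and equals $0$ if $s$ and $t$ are incomparable.

\begin{proposition}\label{prop:G}
The frame $\Sc(L_F)$ is isomorphic to
\[
G:=\Sigma\{\pair sa\mid s\in I^*,\ a\in F\}\subseteq B.
\]
\end{proposition}

\begin{proof}
Define $\Phi\colon C\to B$ by $\Phi(\gamma)=\bigvee_s\pair s{\gamma(s)}$. This map preserves $0$, $1$ and binary joins. It also preserves binary meets, because for $s\sqsubseteq t$ condition (C1) gives
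\[
\pair s{\gamma(s)}\wedge\pair t{\delta(t)}\leq\pair t{\gamma(t)\wedge\delta(t)},
\]
and symmetrically for $t\sqsubseteq s$.

Suppose that $\gamma(s)\not\leq\delta(s)$ for some $s$. By (C2), there is a one-term extension $s'$ of $s$ such that $\delta(t)=\delta(s)$ for all $t\sqsupseteq s'$. Together with (C1), this gives $\delta(t)\leq\delta(s)$ for every $t$ comparable with $s'$. So the nonzero element $\pair{s'}{\gamma(s)\wedge\neg\delta(s)}$ lies below $\Phi(\gamma)$ and is disjoint from $\Phi(\delta)$. Hence $\Phi$ is an isomorphism of $C$ onto a sublattice $D$ of $B$.

For $t\in I^*$ and $a\in F_t$, consider the map that equals $a$ on the extensions of $t$ and $0$ elsewhere. It belongs to $C$, since a sequence not extending $t$ has at most one one-term extension comparable with $t$. Its image under $\Phi$ is $\pair ta$. Thus
\begin{equation}\label{eq:inD}
\pair ta\in D\qquad\text{whenever }a\in F_t.
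\end{equation}

Every nonzero element of $B$ lies above a nonzero element $\pair s{a\wedge\neg b}$ with $a,b\in F$. Choosing $t\sqsupseteq s$ with $a,b\in F_t$, we see that it lies above $\pair ta\wedge\neg\pair tb\neq0$. By \eqref{eq:inD}, $D$ is difference-dense, and Lemma~\ref{lem:dense}\,(1) gives $\Sc(L_F)\cong\Sigma D$.

Clearly $\Sigma D\subseteq G$. Conversely, let $s\in I^*$ and $a\in F$. Every extension of $s$ has a further extension $t$ with $a\in F_t$. So $\pair sa$ is the join of the elements $\pair ta$ with $t\sqsupseteq s$ and $a\in F_t$, and $G\subseteq\Sigma D$ by \eqref{eq:inD}.
\end{proof}

\begin{theorem}\label{thm:universal}
For every frame $F$ there are a space $X$ with $|X|\leq\max(|F|,\aleph_0)$ and an injective map $h\colon F\to\Sc(\Omega(X))$ that preserves arbitrary joins, arbitrary meets and the Heyting operator.
\end{theorem}

\begin{proof}
If $F$ is trivial, take $X=\varnothing$. Otherwise, by Lemma~\ref{lem:spatial} and Proposition~\ref{prop:G}, it suffices to embed $F$ in $G$. Let $h(a)=\pair\varepsilon a$, where $\varepsilon$ is the empty sequence. Since $F$ is a subframe of $\Sb(F)$, this is a frame homomorphism. For all $s\in I^*$ and $a,b\in F$ we have
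\[
\pair sa\leq h(b)\iff a\leq b.
\]
In particular $h$ is injective. With meets and $\to$ on the right computed in $F$, it also follows that
\begin{align*}
\pair sa\leq h(b_j)\text{ for all }j&\iff\pair sa\leq h\bigl(\textstyle\bigwedge_jb_j\bigr),\\
\pair sa\wedge h(b)\leq h(b')&\iff\pair sa\leq h(b\to b'),
\end{align*}
where the second line uses $\pair sa\wedge h(b)=\pair s{a\wedge b}$. Every element of $G$ is a join of elements $\pair sa$. Hence $h(\bigwedge_jb_j)$ is the meet of the $h(b_j)$ in $G$, and $h(b\to b')=h(b)\to h(b')$.
\end{proof}

\begin{corollary}
An equation, or an implication between equations, in the operations $\bigvee$, $\bigwedge$ (of any arities) and $\to$ holds in $\Sc(L)$ for all spatial $L$ if and only if it holds in all frames. Moreover, there is a countable space $X$ for which $\Sc(\Omega(X))$ is not a coframe.
\end{corollary}

\begin{proof}
Such laws pass to complete Heyting subalgebras. For the last assertion, apply Theorem~\ref{thm:universal} to the cofinite topology on $\N$, which is a countable frame but not a coframe.
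\end{proof}

\subsection{What happens for spectral spaces?}\label{sub:spectral}
We finish with the limits of the two constructions. The first step is to say exactly when the tower has stopped after one step.

\begin{proposition}
For a locale $L$, the following conditions are equivalent:
\begin{enumerate}
\item $\Sc(L)$ is a coframe;
\item $\Sc(L)$ is closed under meets in $\Sb(L)$;
\item every locally closed sublocale of $L$ is contained in a least join of closed sublocales.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:dense}\,(2), and (2) clearly implies (3). Assume (3), and let $S$ be the meet in $\Sb(L)$ of a family in $\Sc(L)$. For a locally closed $P\subseteq S$, let $P'$ be the least join of closed sublocales containing $P$. Then $P'$ is contained in every member of the family, and hence in $S$. Since $S$ is the join of the sublocales $P$, it is also the join of the $P'$, and so $S\in\Sc(L)$.
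\end{proof}

\begin{remark}
Corollary~\ref{cor:tower} fails for spectral spaces as soon as $\alpha\geq2$. Let $X$ be any $T_0$-space with a base of compact open sets. A nonempty locally closed subset of $X$ contains a nonempty compact locally closed subset, and hence a locally closed point. So $M(X)$ is the power set of the set of locally closed points. In it, $T_1$ consists of the lower sets for the specialization order, and these are closed under meets. Thus $\Sc(\Omega(X))$ is a coframe. This is an instance of the $T_D$-spatial case recalled in \cite{Arrieta2025}.
\end{remark}

\begin{remark}
The frame $F=\Omega(\R)$ shows that Theorem~\ref{thm:universal} cannot be strengthened in two natural ways.

First, $\Omega(\R)$ is not isomorphic to any $\Sc(L)$. Since $\Omega(\R)$ is difference-dense in the power set of $\R$, Lemma~\ref{lem:dense}\,(1) would extend such an isomorphism to one between that power set and $\Sb(L)$. The closed sublocales of $L$ would then give a base of $\R$ closed under arbitrary intersections, which is impossible.

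Secondly, if $L$ is compact, no injective map $h\colon\Omega(\R)\to\Sc(L)$ preserves all joins and meets. Otherwise $L$ is nontrivial and so has a maximal element $a$, and $\cl(a)$ is an atom of $\Sc(L)$. The set $\{U\mid\cl(a)\subseteq h(U)\}$ would then be a completely prime filter of $\Omega(\R)$ closed under all meets. But every completely prime filter of $\Omega(\R)$ is the open neighbourhood filter of a point, and so has meet $\varnothing$.
\end{remark}

In summary, at most one application of $\Sc$ is needed to reach a coframe from a spectral space, whereas every ordinal occurs for stably compact spaces. The argument for Proposition~\ref{prop:rank}\,(2) relies on having uncountably many nodes of each rank. We do not know whether a second countable stably compact space can require more than two steps.

\end{document}
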